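\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{An elementary proof of the validity of isotropic covariances\\ on compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a recent theorem of Bolin and Simas, every completely monotone function of a Whittle--Mat\'ern metric $d_\kappa$, $\kappa\ge0$, is a covariance function on every compact metric graph. The known argument rests on Bernstein's representation of completely monotone functions as Laplace transforms and on Schoenberg's theorem. We give a self-contained proof of the full result which uses neither, and which needs no Laplacian matrix or subdivision of the graph. Interpolating the marginal variances at finitely many locations shows that $1-d_\kappa/M$ is a correlation matrix there when $M$ is large, and Taylor's formula writes the proposed covariance as a non-negative combination of its entry-wise powers. We also show that $M$ can be taken equal to the total length $L$ of the graph, for all locations and all $\kappa$. Complete monotonicity is therefore needed only on $[0,L]$.
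\end{abstract}

\section{Introduction}\label{sec:intro}

Measurements taken along roads or rivers are indexed by the points of a network, and a Gaussian model for them needs a covariance function defined at every such point. The network is described by a compact metric graph $\Gamma$, and the most easily interpreted models are the isotropic ones, in which the covariance is a function $r$ of a distance between the two locations. The first question about such a model is whether it exists, that is, whether the proposed function is positive semidefinite.

The answer depends on the distance. \citet{anderes2020} found that the geodesic metric can fail even for exponential $r$, whereas the resistance metric works for every completely monotone $r$ on graphs with Euclidean edges. \citet{filosi2026} placed the resistance metric in a family of polyharmonic distances. Independently, \citet{BS2026} started from the first-order Whittle--Mat\'ern fields $u_\kappa$ of \citet{BSW2024} and set
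\begin{equation}\label{eq:metric}
d_\kappa(s,t)=\var\{u_\kappa(s)-u_\kappa(t)\}\quad(\kappa>0),
\qquad
d_0(s,t)=\lim_{\kappa\downarrow0}d_\kappa(s,t),
\end{equation}
where $d_0$ turns out to extend the resistance metric. Their main result, Theorem~3 of that paper, is that $r\{d_\kappa(s,t)\}$ is positive semidefinite for all $\kappa\ge0$ and all completely monotone $r$, with no restriction on the graph.

Their proof has three steps. The locations are made into vertices, and $d_\kappa$ is expressed through the inverse of a precision matrix or the pseudoinverse of a Laplacian matrix, which shows that it is conditionally negative definite. A theorem of \citet{schoenberg1938} then gives the result for exponential $r$. Finally, the representation theorem of \citet{bernstein1929} writes a general $r$ as a mixture of exponentials. \citet{anderes2020} likewise conclude from Schoenberg's results. The shortest variant known to us replaces the first two steps by the standard observation that $\exp\{-\lambda d_\kappa(s,t)\}$ is the expectation of $\exp[i(2\lambda)^{1/2}\{u_\kappa(s)-u_\kappa(t)\}]$. It takes only a few lines if Bernstein's representation is granted, but that theorem then carries the difficulty. Its usual proofs construct approximating measures on the half-line, extract a limit by compactness, and justify passing to the limit in the integral \citep{widder1941,SSV2012}.

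In this work we show that no mixing measure is needed. Two observations suffice. First, at finitely many locations, $1-d_\kappa/M$ is a correlation matrix with non-negative entries once $M$ is large, because the marginal variances can be interpolated by a piecewise linear function. Second, the Taylor series of $r$ at $M$ is
\begin{equation}\label{eq:series}
r(h)=\sum_{n=0}^\infty w_n\Bigl(1-\frac hM\Bigr)^n,
\qquad
w_n=\frac{(-M)^n r^{(n)}(M)}{n!}\ge0,
\qquad 0\le h\le M.
\end{equation}
Entry-wise powers of a correlation matrix are correlation matrices, and the theorem follows. The complete argument, including the convergence of \eqref{eq:series} and the existence of the limit in \eqref{eq:metric}, occupies Appendices~\ref{sec:prelim}--\ref{sec:proof_main} and uses nothing deeper than the Riesz representation theorem and Taylor's formula.

The ingredients have precedents. The first observation says that certain points lie on a sphere. This property of distance matrices was studied by \citet{gower1985} and \citet{alfakih2002}, and for effective resistances it goes back to Fiedler; see \citet{devriendt2022}. Covariances of the form of a constant minus a variogram are familiar in geostatistics \citep{gneiting2001}. The convergence of \eqref{eq:series} is the elementary result known as Bernstein's little theorem, which we include with its classical proof \citep[Chapter~IV]{widder1941}, and the use of the product theorem of \citet{schur1911} on power series is due to \citet{polya1925}. On the real line, \citet[Section~4.1]{BS2026} derived the case $M=1/\kappa$ of \eqref{eq:series} from the Laplace representation. Our contribution is to combine these facts into a proof of the theorem, for which we know no earlier source, and to show that the total length of $\Gamma$ is always an admissible $M$. The latter gives valid models for functions $r$ that are not mixtures of exponentials.

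\section{Whittle--Mat\'ern metrics}\label{sec:metrics}

Throughout, $\Gamma$ is a connected space obtained by gluing finitely many compact intervals, the edges, at their endpoints, the vertices. Loops and parallel edges may occur. We write $d$ for the geodesic metric and $L>0$ for the total length. The Kirchhoff--Laplacian $\Delta_\Gamma$ is the second derivative on the edges. It acts on the continuous functions that are of Sobolev class $H^2$ on each edge and whose outward derivatives sum to zero over the edge ends at each vertex. For $\kappa>0$, the field $u_\kappa$ is the centred Gaussian process whose covariance function is the continuous integral kernel of $(\kappa^2-\Delta_\Gamma)^{-1}$, and $d_\kappa$ is given by \eqref{eq:metric}.

Let $H$ be the space of continuous real functions on $\Gamma$ that are of class $H^1$ on each edge. For $\kappa>0$ it is a Hilbert space under
\[
\langle f,g\rangle=\int_\Gamma(f'g'+\kappa^2fg),
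\]
and point evaluations are continuous, as they are on an interval. By the Riesz representation theorem, each $s\in\Gamma$ therefore has an element $k_s\in H$ with
\begin{equation}\label{eq:reproducing}
\langle k_s,f\rangle=f(s),\qquad f\in H.
\end{equation}
The dependence of $k_s$, the inner product and its norm on $\kappa$ is suppressed. The next proposition contains all that the main theorem requires of the metrics. It is known \citep[Appendix~A.3]{BS2026}, and its short proof is included in the appendix.

\begin{proposition}\label{prop:kernel}
Let $s,t\in\Gamma$. For $\kappa>0$,
\begin{equation}\label{eq:embedding}
d_\kappa(s,t)=\|k_s-k_t\|^2\le d(s,t),
\end{equation}
and $d_\kappa(s,t)$ is non-increasing in $\kappa$. In particular, the limit $d_0(s,t)$ exists and is at most $d(s,t)$.
\end{proposition}

\section{Isotropic Gaussian processes}\label{sec:isotropic}

\subsection{Validity of the covariance functions}\label{sec:validity}

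It is convenient to allow complete monotonicity on a bounded interval as well as on the half-line.

\begin{definition}
Let $I=[0,\infty)$ or $I=[0,M]$ with $M>0$. A continuous function $r:I\to\mathbb R$ is completely monotone on $I$ if it has derivatives of all orders on $I\setminus\{0\}$, one-sided at $M$, and $(-1)^nr^{(n)}\ge0$ there for every $n\ge0$.
\end{definition}

The following is the theorem of \citet{BS2026}, with the same hypotheses and conclusion.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a compact metric graph, let $\kappa\ge0$, and let $r$ be completely monotone on $[0,\infty)$. Then $r\{d_\kappa(s,t)\}$ is a positive semidefinite kernel on $\Gamma\times\Gamma$.
\end{theorem}

The proof is built on the following identity, which is checked by expanding both sides. For elements $x,y,c$ of a real Hilbert space,
\begin{equation}\label{eq:sphere}
2\|c\|^2-\|x-y\|^2=2\langle x-c,\,y-c\rangle
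\qquad\text{if}\quad 2\langle x,c\rangle=\|x\|^2\ \text{ and }\ 2\langle y,c\rangle=\|y\|^2.
\end{equation}
The conditions say that $x$ and $y$ lie on the sphere through the origin with centre $c$. For $x=k_s$, the condition is just $c(s)=\|k_s\|^2/2$, by \eqref{eq:reproducing}. Thus any function in $H$ that equals half the variance of $u_\kappa$ at the given locations is such a centre, and \eqref{eq:sphere} turns a constant minus $d_\kappa$ into a Gram matrix.

\subsection{An expansion on the whole graph}\label{sec:global}

In the proof of Theorem~\ref{thm:main}, the constant $M$ depends on the locations and on $\kappa$. This dependence can be removed with the help of two further properties of $d_\kappa$, which play no part in that proof. Both belong to Theorem~1 of \citet{BS2026}, where the triangle inequality is obtained from an auxiliary electrical network. We derive them directly from \eqref{eq:reproducing}.

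\begin{proposition}\label{prop:metric}
The following hold.
\begin{enumerate}
\item[i.] For every $\kappa\ge0$, $d_\kappa$ is a metric on $\Gamma$.
\item[ii.] For $\kappa>0$ and $s,t\in\Gamma$, $d_\kappa(s,t)\le(2/\kappa)\tanh\{\kappa d(s,t)/2\}$.
\end{enumerate}
\end{proposition}

These properties provide one centre for all locations, and hence a stronger form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:global}
Let $\Gamma$ be a compact metric graph of total length $L$, and let $\kappa\ge0$. Then $P_\kappa=1-d_\kappa/L$ is a positive semidefinite kernel with values in $[0,1]$. If $r$ is completely monotone on $[0,L]$ and $w_n$ is as in \eqref{eq:series} with $M=L$, then
\begin{equation}\label{eq:global}
r\{d_\kappa(s,t)\}=r(L)+\sum_{n=1}^\infty w_nP_\kappa(s,t)^n,\qquad s,t\in\Gamma,
\end{equation}
and both $r(d_\kappa)$ and $r(d_\kappa)-r(L)$ are positive semidefinite.
\end{theorem}

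For $\kappa=0$, the statement about $P_\kappa$ also follows from the theory of the canonical Green's function, which equals $\tau-d_0/2$ for a constant $\tau\le L/4$ \citep{baker2007}. Examples covered by Theorem~\ref{thm:global} are $r(h)=1-h/L$ and $r(h)=\cosh\{\beta(L-h)\}$ with $\beta>0$. Neither agrees on $[0,L]$ with a mixture of exponentials, since the first vanishes at $L$ and the second has zero derivative there. By \eqref{eq:global}, a centred Gaussian process with covariance $r(d_\kappa)$ is distributed as the sum of a random level with variance $r(L)$ and an independent isotropic process. This is a counterpart, on general graphs, of the decomposition on the line given by \citet{BS2026}, although we do not claim that the level is the largest possible or that the remaining covariance decays exponentially.

\section{Discussion}\label{sec:discussion}

For $\kappa>0$, the proof of Theorem~\ref{thm:main} uses the graph only to produce the centre $c$. Such a centre exists for any finite set of linearly independent vectors, so the same proof applies to the variogram of any random vector with a non-singular covariance matrix $\Sigma$. A singular $\Sigma$ is handled by passing to $\Sigma+\varepsilon I$ and letting $\varepsilon\downarrow0$. The argument therefore also covers the increment variances of higher-order Whittle--Mat\'ern fields, and it proves the sufficiency part of the characterisation of radial positive definite functions on Hilbert space by \citet{schoenberg1938}.

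Theorem~\ref{thm:global}, in contrast, depends on the first-order structure through the triangle inequality. Its constant cannot be lowered for all graphs and all $\kappa$, since $P_0$ takes the value zero at the pair of endpoints of an interval. For a given network and a given $\kappa>0$ a much smaller constant may be admissible, and it would be useful to determine the best one.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

The only fact about completely monotone functions that we use is the following classical one.

\begin{proposition}\label{prop:taylor}
If $r$ is completely monotone on $[0,M]$, then \eqref{eq:series} holds.
\end{proposition}

\begin{proof}
Put $f(x)=r\{M(1-x)\}$ for $0\le x\le1$. All derivatives of $f$ are non-negative, and hence non-decreasing, on $[0,1)$, and $w_n=f^{(n)}(0)/n!\ge0$. For $n\ge1$ and $0\le x<1$, Taylor's formula gives
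\[
R_n(x):=f(x)-\sum_{j<n}w_jx^j=\frac{x^n}{(n-1)!}\int_0^1(1-y)^{n-1}f^{(n)}(xy)\,dy.
\]
The integral is non-negative and non-decreasing in $x$. So for $x<z<1$,
\[
0\le R_n(x)\le(x/z)^nR_n(z)\le(x/z)^nf(z)\longrightarrow0\qquad(n\to\infty).
\]
Thus $f(x)=\sum_nw_nx^n$ on $[0,1)$, and at $x=1$ by continuity and monotone convergence.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kernel}}

By \eqref{eq:reproducing}, $k_s-k_t$ represents the functional $f\mapsto f(s)-f(t)$, so that
\begin{equation}\label{eq:variational}
\|k_s-k_t\|^2=\sup_{0\ne f\in H}\frac{\{f(s)-f(t)\}^2}{\int_\Gamma\{(f')^2+\kappa^2f^2\}}.
\end{equation}
This is non-increasing in $\kappa$. It is at most $d(s,t)$, because the Cauchy--Schwarz inequality along a shortest path bounds the numerator by $d(s,t)\int_\Gamma(f')^2$. In particular, $k_s(t)=\langle k_s,k_t\rangle$ is continuous in $(s,t)$.

Let $\varphi\in L^2(\Gamma)$ and $g=(\kappa^2-\Delta_\Gamma)^{-1}\varphi$. Integrating by parts on each edge gives $g(s)=\langle k_s,g\rangle=\int_\Gamma k_s\varphi$, since the boundary terms cancel by the vertex conditions on $g$ and the continuity of $k_s$. Hence $\cov\{u_\kappa(s),u_\kappa(t)\}=\langle k_s,k_t\rangle$, and $d_\kappa(s,t)=\|k_s-k_t\|^2$.\hfill\ensuremath{\square}

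\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}

Fix $s_1,\ldots,s_m\in\Gamma$ and $a_1,\ldots,a_m\in\mathbb R$, and first let $\kappa>0$. Take a continuous piecewise linear function $c\in H$ with $c(s_i)=\|k_{s_i}\|^2/2$ for all $i$, and take $M$ larger than $2\|c\|^2$ and all $d_\kappa(s_i,s_j)$. Since $2\langle k_{s_i},c\rangle=\|k_{s_i}\|^2$, equations \eqref{eq:embedding} and \eqref{eq:sphere} give
\begin{equation}\label{eq:gram}
1-\frac{d_\kappa(s_i,s_j)}{M}
=\frac2M\langle k_{s_i}-c,\,k_{s_j}-c\rangle+\Bigl(1-\frac{2\|c\|^2}{M}\Bigr).
\end{equation}
The right-hand side is a Gram matrix plus a non-negative constant, so it equals $x_i\cdot x_j$ for some $x_1,\ldots,x_m\in\mathbb R^m$. As $(x_i\cdot x_j)^n=x_i^{\otimes n}\cdot x_j^{\otimes n}$, with $x_i^{\otimes0}=1$, Proposition~\ref{prop:taylor} yields
\begin{equation}\label{eq:squares}
\sum_{i,j=1}^ma_ia_j\,r\{d_\kappa(s_i,s_j)\}
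=\sum_{n=0}^\infty w_n\Bigl|\sum_{i=1}^ma_ix_i^{\otimes n}\Bigr|^2\ge0.
\end{equation}
Since $r$ is continuous, letting $\kappa\downarrow0$ on the left-hand side proves the case $\kappa=0$.\hfill\ensuremath{\square}

\subsection{Proof of Proposition~\ref{prop:metric}}

\noindent(i)
Symmetry and $d_\kappa(s,s)=0$ are clear. Let $\kappa>0$ and $s\ne t$, and put $g=k_s-k_t$. Some function in $H$ separates $s$ and $t$, so $g\ne0$ and $d_\kappa(s,t)>0$. Moreover $\kappa^2\int_\Gamma g=\langle g,1\rangle=0$, so $\max g>0$.

We show that $g$ attains its maximum at $s$, by the truncation argument of the weak maximum principle. Put $a=\max\{g(s),0\}$ and $f=\max(g-a,0)\in H$. Then $f(s)=0$, $fg\ge f^2$, and $f'g'=(f')^2$ almost everywhere. Therefore
\[
\|f\|^2\le\langle g,f\rangle=f(s)-f(t)\le0,
\]
so $g\le a$. As $\max g>0$, this forces $a=g(s)$. Consequently, for every $x\in\Gamma$,
\[
d_\kappa(s,t)+d_\kappa(s,x)-d_\kappa(t,x)=2\langle k_s-k_t,\,k_s-k_x\rangle=2\{g(s)-g(x)\}\ge0,
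\]
which is the triangle inequality. It passes to the limit $\kappa\downarrow0$, and $d_0(s,t)\ge d_\kappa(s,t)>0$.

\smallskip
\noindent(ii)
Identify a shortest path from $s$ to $t$ with $[0,\ell]$, and put $\psi(x)=\cosh\{\kappa(x-\ell/2)\}/\cosh(\kappa\ell/2)$. Then $\psi(0)=\psi(\ell)=1$ and $\psi''=\kappa^2\psi$. For $f\in H$, the Cauchy--Schwarz inequality gives
\[
\{f(t)-f(s)\}^2=\Bigl\{\int_0^\ell(\psi f'+\psi'f)\Bigr\}^2
\le\|f\|^2\int_0^\ell\{\psi^2+\kappa^{-2}(\psi')^2\}
=\|f\|^2\kappa^{-2}\bigl[\psi\psi'\bigr]_0^\ell.
\]
Since $[\psi\psi']_0^\ell=2\kappa\tanh(\kappa\ell/2)$, the bound follows from \eqref{eq:variational}.\hfill\ensuremath{\square}

\subsection{Proof of Theorem~\ref{thm:global}}

Let $\kappa>0$, fix $o\in\Gamma$, and put $c(s)=\{d_\kappa(o,s)-\kappa^{-1}\}/2$. By the triangle inequality and \eqref{eq:embedding}, $|c(s)-c(t)|\le d(s,t)/2$, so $c\in H$ and $|c'|\le1/2$ almost everywhere. By Proposition~\ref{prop:metric}\,(ii), $|\kappa c|\le1/2$. Hence $2\|c\|^2\le L$. The vectors $y_s=k_s-k_o$ satisfy
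\[
2\langle y_s,c\rangle=2\{c(s)-c(o)\}=d_\kappa(o,s)=\|y_s\|^2,
\]
so \eqref{eq:sphere} gives
\[
L-d_\kappa(s,t)=2\langle y_s-c,\,y_t-c\rangle+(L-2\|c\|^2),\qquad s,t\in\Gamma.
\]
Thus $P_\kappa$ is positive semidefinite for $\kappa>0$, and for $\kappa=0$ by taking the limit. Its values lie in $[0,1]$ because $0\le d_\kappa\le d\le L$. Proposition~\ref{prop:taylor} with $M=L$ now gives \eqref{eq:global}, in which $r(L)\ge0$ and every term of the series is positive semidefinite, as in \eqref{eq:squares}.\hfill\ensuremath{\square}

\end{document}
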